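# A quasi-optimal monotone method on arbitrary meshes for the multidimensional fractional Laplacian with a singular source term

Claude

*Autonomous unpublished manuscript*

**Abstract.** In more than one dimension, the boundary singularity of the fractional Laplacian calls for strongly anisotropic meshes, whereas the available maximum-norm analysis needs shape regularity. We construct a difference-quadrature scheme from the Riesz mean value formula, on balls whose radius is proportional to the distance to the boundary. For every dimension $d$, every order $0<\alpha<2$ and every mesh of a Lipschitz domain, its piecewise linear version has an M-matrix with bounded condition number, and its maximum-norm error is equivalent to the best approximation error. Using commuting grid mapping functions, we prove convergence of any prescribed order $N^{-k/d}$ with $N$ unknowns on graded meshes of curved polytopes, also for hypersingular sources. This accuracy is attained in almost linear work, and lower bounds show that it is optimal. The construction also gives a second-order, bound-preserving scheme for fractional gradient flows.

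## 1. Introduction

The fractional Laplacian generates the isotropic $\alpha$-stable Lévy process and is the basic model of diffusion by long jumps. We consider its Dirichlet problem on a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d\ge1$,

$$\mathcal Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^d\setminus\Omega, \tag{1.1}$$

where

$$\mathcal Lu(x)=(-\Delta)^{\alpha/2}u(x)=C_{d,\alpha}\,\mathrm{P.V.}\int_{\mathbb R^d}\frac{u(x)-u(y)}{|x-y|^{d+\alpha}}\,dy,\qquad 0<\alpha<2. \tag{1.2}$$

The main numerical difficulty is that $u$ is singular along the whole boundary. For $f\equiv1$ in the unit ball, $u$ is a multiple of $(1-|x|^2)^{\alpha/2}$, so pointwise accuracy $\varepsilon$ requires boundary elements of width $O(\varepsilon^{2/\alpha})$. On shape-regular meshes with $N$ nodes this limits the accuracy to $N^{-\alpha/(2d-2)}$. For every $d\ge2$ this falls short of second order, which is $N^{-2/d}$. An unbounded source makes the singularity stronger.

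For the integral form (1.2), Huang and Oberman [16] introduced a monotone quadrature scheme in one dimension. Han and Wu [14] extended it to unstructured meshes in any dimension and proved pointwise estimates under realistic regularity. Their meshes are shape regular and their orders are below two. Chen, Han, Shi and Yu [9] reached second order on an interval, for $1<\alpha<2$, through the integral-differential form of $\mathcal L$. Their difference-quadrature scheme has order $\min\{r\sigma,2\}$ when the mesh has grading exponent $r$ and $u$ vanishes at the boundary with exponent $\sigma$. They note the difficulty of second-order piecewise linear collocation for (1.2), and they name multidimensional problems and gradient flows as further applications.

The scheme of [9] coincides with the linear Galerkin method with a lumped load. In $d\ge2$ dimensions, the Galerkin method on graded shape-regular meshes has energy error $N^{-1/(2d-2)}$ up to logarithms [1, 7]. Li and Wu [18] recently proved maximum-norm quasi-optimality up to logarithms, for $\alpha\le1$ and quasi-uniform meshes. Higher orders in the energy norm are known for weighted bases on smooth domains [11], and for $hp$ elements with analytic data on polygons and cuboids [4, 13]. Fast algorithms are developed in [2, 12, 15].

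To our knowledge, no scheme for (1.1) with $d\ge2$ was known to be stable in the maximum norm on general anisotropic meshes, or to attain the optimal pointwise rate for data of finite smoothness on general polytopes. In this work we obtain both, with almost linear cost. We test the equation with the Green function of a ball instead of a hat function, and we let the radius of the ball depend on the distance to the boundary but not on the mesh. The resulting equation is a contraction in the maximum norm. This gives stability on every mesh, and it also yields the anisotropic regularity of $u$.

Several ingredients are known. The mean value formula goes back to M. Riesz; see [8]. Kyprianou, Osojnik and Shardlow [17] used it for a walk-on-spheres Monte Carlo method and showed that the walk leaves the domain with probability bounded below at each step. This is Lemma 2.1 below. Shardlow [22] computes whole fields by a multilevel version of that method. Collocation for equations of the second kind [3], differentiation along deformations of the domain [23], tree codes [5] and summed-area tables [10] are classical. Our grid mapping functions are a multidimensional counterpart of those in [9].

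## 2. The main results

Throughout, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\|\cdot\|$ is the supremum norm. Functions on $\Omega$ are Borel measurable and are extended by zero. For a kernel $H$ on $\mathbb R^d$ we write $H_\rho(z)=\rho^{-d}H(z/\rho)$. The constants $c,C>0$ do not depend on $f$ or on the mesh size, and $a\simeq b$ means $ca\le b\le Ca$.

The solution of (1.1) is the Green potential

$$u(x)=Gf(x)=\mathbb E_x\int_0^{t_\Omega}f(X_t)\,dt,$$

where $X$ is the stable process and $t_\Omega$ its exit time from $\Omega$. We always assume that $G|f|$ is bounded. For bounded $f$, $Gf$ is the usual weak solution.

### 2.1. Difference-quadrature scheme

The Poisson kernel and the Green function of the unit ball, with pole at its centre, are [8]

$$K^0(z)=\frac{\Gamma(\frac d2)\sin\frac{\pi\alpha}2}{\pi^{d/2+1}}\,\frac{\mathbf 1_{|z|>1}}{(|z|^2-1)^{\alpha/2}|z|^d},\qquad 
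\Phi^0(z)=\frac{\Gamma(\frac d2)\,|z|^{\alpha-d}}{2^\alpha\pi^{d/2}\Gamma(\frac\alpha2)^2}\int_0^{(|z|^{-2}-1)_+}\frac{t^{\alpha/2-1}}{(1+t)^{d/2}}\,dt .$$

We smooth them by averaging over the radius. Let $\omega$ be the probability density on $(1,2)$ proportional to $\exp(-\frac1{\theta-1}-\frac1{2-\theta})$, and set

$$K(z)=\int_1^2e^{\theta d}K^0(e^\theta z)\,\omega(\theta)\,d\theta,\qquad 
\Phi(z)=\int_1^2e^{\theta(d-\alpha)}\Phi^0(e^\theta z)\,\omega(\theta)\,d\theta .$$

Then $K$ is a probability density, and $\Phi\ge0$ is supported in $|z|\le1/e$. The strong Markov property at the exit from $B(x,e^{-\theta}\rho)$, averaged over $\theta$, gives

$$u(x)=(K_\rho*u)(x)+\rho^\alpha(\Phi_\rho*f)(x),\qquad x\in\Omega,\quad 0<\rho\le2\delta(x). \tag{2.1}$$

Fix a radius function with $c_1\delta\le\rho\le\delta$ for some $c_1>0$, for example $\rho=\delta$. Define

$$Pv(x)=(K_{\rho(x)}*v)(x),\qquad Qf(x)=\rho(x)^\alpha(\Phi_{\rho(x)}*f)(x),$$

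so that $u=Pu+Qf$.

**Lemma 2.1** (cf. [17]). *There is $q=q(\Omega,\alpha,c_1)<1$ such that $\|Pv\|\le q\|v\|$ for all bounded $v$.*

*Proof.* We have $K(z)\ge c|z|^{-d-\alpha}$ for $|z|\ge1$. Since $\Omega$ is Lipschitz, the set $B(x,2\delta(x))\setminus\Omega$ has measure at least $c\delta(x)^d$. On this set $v=0$, while $K_{\rho(x)}(x-\cdot)\ge c\delta(x)^{-d}$. ∎

Let $x_1,\dots,x_N\in\Omega$ be nodes, and let $\phi_1,\dots,\phi_N$ be bounded functions with $\phi_j(x_j)=1$ and $\phi_j(x_i)=0$ for $i\ne j$. Set

$$S_h=\operatorname{span}\{\phi_j\},\qquad \Pi_hv=\sum_jv(x_j)\phi_j,\qquad \Lambda=\Big\|\sum_j|\phi_j|\Big\| .$$

For the hat functions of any simplicial mesh, straight or curved, $\phi_j\ge0$ and $\Lambda=1$.

The scheme seeks $u_h=\sum_ju_j\phi_j$ with

$$u_h(x_i)-Pu_h(x_i)=Qf(x_i),\qquad i=1,\dots,N. \tag{2.2}$$

Its matrix is $A=I-\big(P\phi_j(x_i)\big)_{i,j}$. Each entry requires a single integral of a basis function against a smooth kernel. The local truncation error is

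$$\tau_i=(\Pi_hu-P\Pi_hu-Qf)(x_i)=P(u-\Pi_hu)(x_i). \tag{2.3}$$

### 2.2. Graded meshes

**Definition 2.2.** A bounded Lipschitz domain $\Omega$ is a *curved polytope* if there is a homeomorphism $\Psi$ from a finite simplicial complex onto $\overline\Omega$ whose restriction to each closed $d$-simplex is a $C^\infty$ embedding. It is *analytic* if these restrictions are real analytic.

All Lipschitz polytopes, convex or not, are analytic curved polytopes. All $C^\infty$ domains are curved polytopes [19, Theorem 10.6]. We fix $\Psi$. For each vertex $a$ of the complex, we regard the barycentric coordinate $\lambda_a$ as a continuous function on $\overline\Omega$.

A curved simplex with vertices $a_0,\dots,a_d$ splits into $d+1$ *patches*, according to which barycentric coordinate is largest. On the patch where $\lambda_{a_0}$ is largest, the ratios

$$\xi_j=\lambda_{a_j}/\lambda_{a_0},\qquad j=1,\dots,d,$$

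are coordinates. They define a smooth embedding $\chi:[0,1]^d\to\overline\Omega$. For $n\ge2$, $h=1/n$ and $r\ge1$, we divide each patch into *cells* by the knots

$$\eta_i=(ih)^r,\qquad i=0,\dots,n,$$

in every coordinate. The coordinates are restrictions of the continuous functions $\lambda_a/\max_b\lambda_b$, so the grids of neighbouring patches match.

Fix an order $k\ge2$ and a multiple $m$ of $k-1$. On an interval, let $I_m$ be piecewise linear interpolation on $m$ equal subintervals, and let $\hat I$ be polynomial interpolation at $k$ equispaced points including the endpoints. Set

$$\mathcal I=I_m+(I-I_m)\hat I .$$

The operator $\mathcal I$ interpolates at the $m+1$ nodes and reproduces polynomials of degree below $k$. On the unit interval, $\|(I-I_m)\hat Iv\|\le\frac1{8m^2}\|(\hat Iv)''\|$. Hence $\|\mathcal I\|\le1+C_km^{-2}$ on every interval.

On graded meshes, $\Pi_h$ is the tensor product of $\mathcal I$ on each cell, with the value zero at boundary nodes. For $k=2$ we take $m=1$, which gives multilinear hat functions and $\Lambda=1$. For $k>2$ we fix $m$ so that $(1+C_km^{-2})^dq<1$. In both cases $\Lambda q$ is bounded away from $1$ uniformly in $h$, and $N\simeq h^{-d}$.

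### 2.3. Regularity of the true solution

**Definition 2.3** (Grid mapping functions). For a vertex $a$ and $s\in\mathbb R$, let $y_{a,s}(x)$ be the point obtained from $x\in\overline\Omega$ by multiplying $\lambda_a$ by $e^s$ and rescaling all barycentric coordinates to have sum one. We write $D_a^lv(x)=\partial_s^l\,v(y_{a,s}(x))|_{s=0}$.

We call $\sigma\in(0,\alpha/2)$ *admissible* if $G(\delta^{\sigma-\alpha})\le C\delta^\sigma$. Every sufficiently small $\sigma$ is admissible, and on a convex domain every $\sigma<\alpha/2$ is admissible (Lemma 3.2). We consider two classes of sources.

**(S) Singular sources.** The exponent $\sigma$ is admissible, $f$ is $k$ times continuously differentiable in $\Omega$, and

$$\delta^l|\nabla^lf|+|D_a^lf|\le C_f\,\delta^{\sigma-\alpha}\qquad\text{for }0\le l\le k\text{ and all }a.$$

Here we set $\kappa=k$.

**(H) Hölder sources.** We have $f\in C^\beta(\overline\Omega)$, where $\beta>0$ and neither $\beta$ nor $\alpha+\beta$ is an integer. Here we set $\kappa=\alpha+\beta$ and $C_f=\|f\|_{C^\beta}$, and $\sigma$ is the number $\sigma_0$ of Lemma 3.2.

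Class (S) contains $C^k(\overline\Omega)$. By Lemma 3.1 it also contains $\varrho^{\sigma-\alpha}g$ whenever $g\in C^k(\overline\Omega)$ and $\varrho\in C^\infty(\overline\Omega)$ is comparable to the distance to a union of boundary faces. Such sources need not be integrable. On an interval, (S) reads $|f^{(l)}|\le C\delta^{\sigma-\alpha-l}$, as in [9].

For integer $\kappa$, we read $C^\kappa$ as $C^{\kappa-1,1}$.

**Lemma 2.4.** *Let $\Omega$ be a curved polytope and assume (S) or (H). Then $u\in C(\overline\Omega)$ and $|u|\le CC_f\delta^\sigma$. For every $R>0$, every vertex $a$ and every $x\in\overline\Omega$,*

$$\big\|s\mapsto u(y_{a,s}(x))-u(x)\big\|_{C^\kappa[-R,R]}\le C_R\,C_f\,\lambda_a(x)^\sigma. \tag{2.4}$$

### 2.4. Main results

In all statements $d\ge1$ and $0<\alpha<2$ are arbitrary. The first theorem makes no assumption on the shapes or sizes of the elements.

**Theorem 2.5** (Stability on Arbitrary Meshes). *Let $\Omega$ be a bounded Lipschitz domain and let $\Lambda q<1$. Then (2.2) is uniquely solvable,*

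$$\|A\|_\infty\|A^{-1}\|_\infty\le\frac{1+\Lambda q}{1-\Lambda q},$$

*and*

$$\|u-u_h\|\le\frac{\|u-\Pi_hu\|}{1-\Lambda q}\le\frac{1+\Lambda}{1-\Lambda q}\,\inf_{v_h\in S_h}\|u-v_h\|. \tag{2.5}$$

*The hypothesis holds for the hat functions of every mesh. In that case $A$ is a strictly diagonally dominant M-matrix, and $f\ge0$ implies $u_h\ge0$.*

In the next three theorems, $\Omega$ is a curved polytope with the graded mesh of Section 2.2.

**Theorem 2.6** (Local Truncation Error). *Under (S) or (H),*

$$\max_i|\tau_i|\le\|u-\Pi_hu\|\le CC_f\,h^{\min\{r\sigma,\kappa,k\}} .$$

**Theorem 2.7** (Global Error). *Under (S) or (H),*

$$\|u-u_h\|\le CC_f\,h^{\min\{r\sigma,\kappa,k\}} .$$

*In particular, let $r\sigma\ge k\ge\kappa$. Then the error is $O(N^{-k/d})$ under (S) and $O(N^{-(\alpha+\beta)/d})$ under (H). The latter rate is optimal: for every $N$-dimensional space $V$ of bounded functions there is $f$ with $\|f\|_{C^\beta}\le1$ and $\inf_{v\in V}\|Gf-v\|\ge cN^{-(\alpha+\beta)/d}$.*

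We count operations in exact real arithmetic. One evaluation of $f$, $\rho$, $K$, $\Phi$, a knot, a patch map or its Jacobian counts as one operation.

**Theorem 2.8** (Complexity). *Assume (S) and $r\sigma\ge k$. A deterministic algorithm computes, from $O(N)$ point values of $f$, a function $\tilde u_h\in S_h$ with*

$$\|u-\tilde u_h\|\le CC_f\,N^{-k/d}.$$

*Including all quadrature, it needs $O(N\log^CN)$ operations if $\Omega$ is analytic, and $O(N^{1+\varepsilon})$ operations, for any prescribed $\varepsilon>0$, in general. Every deterministic algorithm that uses $N$ values of $f$ has error at least $cN^{-k/d}$ for some $f$ with $\|f\|_{C^k}\le1$.*

Gradient flows are treated in Theorem 6.1.

*Remark 2.9.* For bounded $f$, Theorem 2.5 also holds with the kernels $K^0,\Phi^0$ and $\rho=\delta$. On a convex domain one may then take $1-q=\int_{z_1>1}K^0$. This equals $1/2$ for $d=1$, and $1/4$ for $d=2$, $\alpha=1$. In the latter case the error with hat functions is at most four times the interpolation error, on every mesh of every convex domain.

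*Remark 2.10.* The matrix $A$ is not symmetric in general, and monotonicity is claimed only for hat functions. Our constants are not uniform as $\alpha\to2$ or $d\to\infty$. Theorem 2.8 is asymptotic, and we report no computations.

## 3. Local Truncation Error

In Sections 3–5 we normalize $C_f=1$. We first deduce Theorem 2.6 from Lemma 2.4, and then prove the lemma.

### 3.1. Proof of Theorem 2.6

The first inequality follows from (2.3) and Lemma 2.1.

Fix a patch and all its coordinates except $\xi_j$. Let $v(\xi)$, $0\le\xi\le1$, be $u\circ\chi$ as a function of this coordinate, and put $\kappa'=\min\{\kappa,k\}$. For $s\le0$, the map $y_{a_j,s}$ multiplies $\xi_j$ by $e^s$ and fixes the other coordinates. Since $\lambda_{a_j}\le\xi_j$, Lemma 2.4 gives

$$\|s\mapsto v(e^s\xi)-v(\xi)\|_{C^{\kappa'}[-r,0]}\le C\xi^\sigma .$$

Summing over $\xi,\xi/e,\xi/e^2,\dots$ gives the first bound below. Taking $\xi=\eta_i$ and using $\eta_{i-1}\ge2^{-r}\eta_i$ gives the second:

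$$|v(\xi)-v(0)|\le C\xi^\sigma,\qquad |v|_{C^{\kappa'}[\eta_{i-1},\eta_i]}\le C\eta_i^{\sigma-\kappa'}\quad(i\ge2). \tag{3.1}$$

The operator $\mathcal I$ is bounded and reproduces polynomials of degree below $k$. Hence $|v-\mathcal Iv|\le Ch^{r\sigma}$ on the first interval. On the $i$th interval, $i\ge2$, Taylor's formula and $\eta_i-\eta_{i-1}\le r\eta_i/i$ give

$$|v-\mathcal Iv|\le C\,i^{-\kappa'}(ih)^{r\sigma}\le Ch^{\min\{r\sigma,\kappa'\}}. \tag{3.2}$$

Finally, if $\mathcal I_j$ acts on the $j$th coordinate, then

$$I-\mathcal I_1\cdots\mathcal I_d=\sum_{j=1}^d\mathcal I_1\cdots\mathcal I_{j-1}(I-\mathcal I_j). \tag{3.3}$$

So the one-dimensional bounds imply the theorem. ∎

### 3.2. Grid mapping functions

Fix a vertex $a$, and write $y_s=y_{a,s}$ and $J_s=\det\nabla y_s$.

**Lemma 3.1.** *The function $\lambda_a$ is Lipschitz, and $\partial\Omega$ is a union of closed faces. The maps $y_s$ form a group of bi-Lipschitz maps of $\overline\Omega$ that preserve $\Omega$, $\partial\Omega$ and every face. For $|s|\le1$ and $l\ge1$,*

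$$|\partial_s^ly_s(x)|\le C_l\lambda_a(x),\qquad |\partial_s^l(y_s(x)-y_s(x'))|\le C_l|x-x'|,\qquad |\partial_s^lJ_s|\le C_l. \tag{3.4}$$

*There is $s_0>0$ such that, for $|s|\le s_0$,*

$$\tfrac12|x-x'|\le|y_s(x)-y_s(x')|\le2|x-x'|,\qquad \tfrac12\delta(x)\le\delta(y_s(x))\le2\delta(x). \tag{3.5}$$

*Proof.* The group property and the invariance of faces follow from the definition. For $x=\Psi(p)$ we have

$$y_s(x)=\Psi\Big(p+\frac{(e^s-1)\lambda_a(x)}{1+(e^s-1)\lambda_a(x)}\,(a-p)\Big).$$

This is smooth in $(s,x)$ on each closed curved simplex, and every $s$-derivative contains the factor $\lambda_a(x)$. The first and third bounds in (3.4) follow.

The functions $\lambda_a$ and $\partial_s^ly_s$, $l\ge0$, are continuous on $\overline\Omega$ and smooth on each closed curved simplex. They therefore belong to $W^{1,\infty}(\Omega)$, uniformly for $|s|\le1$, and so they are Lipschitz on the Lipschitz domain $\Omega$. This gives the second bound in (3.4), and the case $l=1$ gives the first part of (3.5).

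By invariance of domain, $y_s$ preserves $\Omega$ and $\partial\Omega$. This gives the second part of (3.5). Compositions of the maps $y_{b,s}$ act transitively on each open face, so the closed set $\partial\Omega$ is a union of closed faces. ∎

### 3.3. Weighted estimates

For $w>0$, let $L^\infty_w$ be the Banach space of functions on $\Omega$ with finite norm $\|v/w\|$.

**Lemma 3.2.**

1. *There is $\sigma_0\in(0,\alpha/2)$ such that $P\varrho^\sigma\le\frac{1+q}2\varrho^\sigma$ for $0<\sigma\le\sigma_0$, where $\varrho=\delta$ or $\varrho=\delta+\lambda_a$ with any vertex $a$.*
2. *Every $\sigma\in(0,\sigma_0]$ is admissible. If $\Omega$ is convex, every $\sigma\in(0,\alpha/2)$ is admissible.*
3. *If $\sigma$ is admissible, then $I-P$ is invertible on $L^\infty_{\delta^\sigma}$.*

*Proof.* (1) The function $\varrho$ is Lipschitz and $\varrho\ge\rho$, so

$$\varrho(x')\le\varrho(x)\big(1+C|x-x'|/\rho(x)\big). \tag{3.6}$$

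Consequently

$$P\varrho^\sigma\le\varrho^\sigma\Big(q+\int K(z)\big[(1+C|z|)^\sigma-1\big]dz\Big).$$

By Lemma A.1 and dominated convergence, the integral tends to zero with $\sigma$.

(2) The support of $\Phi$ shows that $Q(\delta^{\sigma-\alpha})\simeq\delta^\sigma$. Suppose that $P\delta^\sigma\le q'\delta^\sigma$ with $q'<1$. For $f_j=\min\{j,\delta^{\sigma-\alpha}\}$ the potential $Gf_j$ is bounded, so Lemma 2.1 gives

$$Gf_j=\sum_{i\ge0}P^iQf_j\le C\delta^\sigma .$$

Letting $j\to\infty$ shows that $\sigma$ is admissible. By (1), this covers $\sigma\le\sigma_0$.

Now let $\Omega$ be convex and $x\in\Omega$. Choose a half-space that contains $\Omega$ and whose boundary passes through a point of $\partial\Omega$ nearest to $x$. Let $\delta_*$ be the distance to its complement. Then $\delta\le\delta_*$ in $\Omega$, with equality at $x$. The function $\delta_*^{\alpha/2}$ is $\alpha$-harmonic in the half-space [21, Proposition 3.1], so $P\delta^{\alpha/2}(x)\le\delta(x)^{\alpha/2}$. Hölder's inequality yields $P\delta^\sigma\le q^{1-2\sigma/\alpha}\delta^\sigma$, and the preceding argument applies.

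(3) The function $\psi=G(\delta^{\sigma-\alpha})\le C\delta^\sigma$ satisfies $\psi-P\psi=Q(\delta^{\sigma-\alpha})\ge c\delta^\sigma$. Hence $\psi\simeq\delta^\sigma$ and $P\psi\le(1-c)\psi$. So $P$ is a contraction in the equivalent norm $\|v/\psi\|$. ∎

### 3.4. Proof of Lemma 2.4

In both cases $\sigma$ is admissible and $|f|\le C\delta^{\sigma-\alpha}$, so $|u|\le C\delta^\sigma$. Formula (2.1) with a locally constant radius shows that $u$ is continuous in $\Omega$. Thus $u\in C(\overline\Omega)$.

Estimate (2.4) is trivial on $\partial\Omega$. By the group property and the bound $\lambda_a\circ y_s\le e^{|s|}\lambda_a$, it suffices to prove it for $x\in\Omega$ and one small $R\le s_0$ independent of $x$.

We use the following consequence of the chain rule. Let $v$ be $C^\kappa$ on a convex set, and let a curve $z(s)$ in that set satisfy $|z^{(l)}|\le C_l\epsilon$ for all $l\ge1$, where $\epsilon\le1$. Then

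$$\|v\circ z-v(z(0))\|_{C^\kappa[-R,R]}\le C\epsilon^{\min\{1,\kappa\}}\|v\|_{C^\kappa}\le C\epsilon^\sigma\|v\|_{C^\kappa}. \tag{3.7}$$

Put $w=\delta^\sigma$ under (S) and $w=(\delta+\lambda_a)^\sigma$ under (H). By Lemma 3.2, $I-P$ is invertible on $L^\infty_w$.

*Step 1: the transported equation.* By (3.5), we may apply (2.1) at the point $y_s(x)$ with the radius $\rho=\rho(x)$, which does not depend on $s$. After a change of variables, $u_s=u\circ y_s\in L^\infty_w$ satisfies

$$u_s=P_su_s+F_s, \tag{3.8}$$

where

$$P_sv(x)=\int_\Omega K_\rho\big(y_s(x)-y_s(x')\big)J_s(x')\,v(x')\,dx',\qquad F_s(x)=\rho^\alpha(\Phi_\rho*f)(y_s(x)).$$

By (3.4), (3.5) and Lemma A.1, the $l$th $s$-derivative of the kernel of $P_s$ is bounded by

$$C_l\,\rho^{-d}\big(1+|x-x'|/\rho\big)^{-d-\alpha}.$$

By (3.6) and $\sigma<\alpha$, this kernel defines a bounded operator on $L^\infty_w$. Taylor's formula then shows that $s\mapsto P_s$ is $C^\infty$ in the operator norm. Since $P_0=P$, the inverse $(I-P_s)^{-1}$ exists and is $C^\infty$ for $|s|\le R$, if $R$ is small.

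*Step 2: the source.* We show that $s\mapsto F_s$ has bounded $C^\kappa$ norm with values in $L^\infty_w$.

Assume (S). Then $F_s=Q_s(f\circ y_s)$, where $Q_s$ is defined like $P_s$ with $\rho^\alpha\Phi_\rho$ in place of $K_\rho$. Its kernel vanishes unless $|x-x'|\le2\delta(x)/e$, and there $\delta(x')\simeq\delta(x)$. The $s$-derivatives of the kernel are bounded by $C_l\rho^{\alpha/2}|x-x'|^{\alpha/2-d}$. So $Q_s$ is a smooth family of operators from $L^\infty_{\delta^{\sigma-\alpha}}$ to $L^\infty_w$. Moreover, $\partial_s^l(f\circ y_s)=(D_a^lf)\circ y_s$ is bounded in $L^\infty_{\delta^{\sigma-\alpha}}$ for $l\le k$. This proves the claim.

Assume (H). Let $\tilde f\in C^\beta(\mathbb R^d)$ be a compactly supported extension of $f$ with bounded norm. For a constant $\rho\le\operatorname{diam}\Omega$, set $Z=\rho^\alpha\Phi_\rho*\tilde f$. Then $\|Z\|_{C^\beta}\le C\rho^\alpha$. Every test function satisfies $v=K_\rho*v+\rho^\alpha\Phi_\rho*\mathcal Lv$, by (2.1) on a large ball. Hence $\mathcal LZ=\tilde f-K_\rho*\tilde f$. The Schauder estimate [21, Proposition 2.2] gives

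$$\|Z\|_{C^{\alpha+\beta}(\mathbb R^d)}\le C\big(\|Z\|_{C^\beta(\mathbb R^d)}+\|\mathcal LZ\|_{C^\beta(\mathbb R^d)}\big)\le C, \tag{3.9}$$

uniformly in $\rho$. For $\rho=\rho(x)$ we have $F_s(x)=Z(y_s(x))$. By (3.4) and (3.7), the $C^\kappa$ norm of $s\mapsto F_s(x)$ is at most $C(\rho^\alpha+\lambda_a(x)^\sigma)\le Cw(x)$. This proves the claim.

Steps 1 and 2, with (3.8), give

$$\|s\mapsto u(y_s(x))\|_{C^\kappa[-R,R]}\le Cw(x).$$

This proves (2.4) when $\lambda_a(x)\ge\delta(x)$.

*Step 3: the case $\lambda_a(x)<\delta(x)$.* Write $\delta=\delta(x)$. Formula (2.1) holds throughout $B(x,\delta/2)$ with the constant radius $\delta$. By Lemma A.1 and the bound on $|u|$, we have $|\nabla^l(K_\delta*u)|\le C_l\delta^{\sigma-l}$ on this ball. For the second term of (2.1) we use the bounds on $\nabla^lf$ under (S), and (3.9) with $\|Z\|\le C\delta^\alpha$ under (H). In both cases

$$\|u(x+\delta\,\cdot)\|_{C^\kappa(B(0,1/2))}\le C\delta^\sigma .$$

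For small $R$, the curve $z(s)=(y_s(x)-x)/\delta$ stays in $B(0,1/2)$. Applying (3.7) with $\epsilon=\lambda_a(x)/\delta$ gives (2.4). ∎

## 4. Convergence analysis

### 4.1. Properties of the matrix and proof of Theorem 2.5

By Lemma 2.1,

$$\sum_j|P\phi_j(x_i)|\le P\Big(\sum_j|\phi_j|\Big)(x_i)\le\Lambda q .$$

So $\|I-A\|_\infty\le\Lambda q<1$, and the Neumann series gives invertibility and the bound on the condition number. For hat functions, $I-A$ has nonnegative entries and row sums at most $q$. Hence $A$ is a strictly diagonally dominant M-matrix and $A^{-1}\ge0$. Since $\Phi\ge0$, $f\ge0$ implies $u_h\ge0$.

The scheme says $u_h=\Pi_h(Pu_h+Qf)$, while $\Pi_hu=\Pi_h(Pu+Qf)$. Therefore

$$u-u_h=(u-\Pi_hu)+\Pi_hP(u-u_h).$$

The operator $\Pi_hP$ has norm at most $\Lambda q$, which gives the first inequality in (2.5). The second holds because $\Pi_h$ is a projection onto $S_h$ of norm at most $\Lambda$. ∎

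### 4.2. Proof of Theorem 2.7

The upper bound follows from Theorems 2.5 and 2.6.

For the lower bound, fix $x_0\in\Omega$. The ball $B(x_0,\delta(x_0)/8)$ contains $2N$ disjoint balls $B(z_j,\epsilon)$ with $\epsilon\simeq N^{-1/d}$. Fix $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le\varphi(0)=1$, and set

$$\varphi_j=\varphi\big((\cdot-z_j)/\epsilon\big). \tag{4.1}$$

Since $\dim V<2N$, there is $b\in\mathbb R^{2N}$ with $\sum|b_j|=1$ and $\sum b_jv(z_j)=0$ for all $v\in V$. Let $U=\sum\operatorname{sign}(b_j)\varphi_j$. For every $v\in V$,

$$\|U-v\|\ge\sum_jb_j(U-v)(z_j)=1.$$

All derivatives of $U(\epsilon\,\cdot)$ are bounded independently of $N$, so scaling gives $\|\mathcal LU\|_{C^\beta}\le C\epsilon^{-\alpha-\beta}$. Also $U=G(\mathcal LU)$. The source $f=c\epsilon^{\alpha+\beta}\mathcal LU$ therefore has the required property. ∎

## 5. A fast solver

In this section we assume (S) and $r\sigma\ge k$.

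### 5.1. Approximation of the source

**Lemma 5.1.** *From $O(N)$ values of $f$ one can form, in $O(N)$ operations, a function $f_h$ that is a polynomial of degree below $k$ in each $\xi_j$ on every cell, with*

$$\|f_h\|\le Ch^{-r\alpha},\qquad \|Q(f-f_h)\|\le Ch^k .$$

*Proof.* We first show that any two points $x,x'$ of a cell satisfy

$$\delta(x)\le C_2\big(\delta(x')+h^r\big). \tag{5.1}$$

Set to zero those coordinates whose interval is $[0,h^r]$. This moves both points by at most $Ch^r$. The remaining coordinates of the two points have ratios in $[2^{-r},2^r]$. So the new points are related by at most $d$ maps $y_{a,s}$ with $|s|\le r$, and these change $\delta$ by a bounded factor. This proves (5.1).

Call a cell *inner* if $\rho>2C_2h^r$ at its centre. By (5.1), $\delta$ is comparable to a constant $\bar\delta\ge ch^r$ on an inner cell, and $\delta\le Ch^r$ on every other cell. Let $f_h$ be the tensor polynomial interpolant of $f$ on inner cells, and zero elsewhere. Then $\|f_h\|\le Ch^{-r\alpha}$, and $\delta^\alpha|f-f_h|\le Ch^{r\sigma}$ outside the inner cells.

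For $1\le l\le k$ we have $|D_a^lf|\le C\delta^{-\alpha}\lambda_a^\sigma$. Where $\lambda_a\ge\delta$ this is immediate from (S). Elsewhere it follows from (3.4), the chain rule and the bounds on $\nabla^lf$. Since $D_{a_j}=\xi_j\partial_{\xi_j}$, the function $\bar\delta^\alpha f$ satisfies (3.1) with $\kappa'=k$ within each inner cell. The argument of (3.2)–(3.3) gives $\delta^\alpha|f-f_h|\le Ch^k$ there. We conclude with $\|Qv\|\le C\|\delta^\alpha v\|$. ∎

### 5.2. Evaluation of the integrals

**Lemma 5.2.** *Fix $M>0$. Suppose that on each patch $v\circ\chi$ is a piecewise polynomial on the tensor grid of nodes, of degree below $k$ in each variable. Then all values $Pv(x_i)$ and $Qv(x_i)$ can be computed with error at most $h^M\|v\|$, within the operation counts of Theorem 2.8.*

*Proof.* We first note that $\rho(x_i)\ge ch^r$. Indeed, let $x'\in\partial\Omega$. The smallest closed face containing $x'$ lies in $\partial\Omega$, so it does not contain $x_i$. Hence some vertex $a$ has $\lambda_a(x')=0<\lambda_a(x_i)$. Since $x_i$ is a node, $\lambda_a(x_i)\ge ch^r$, and $\lambda_a$ is Lipschitz.

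It suffices to compute, for each node $x$, each patch and $H\in\{K,\Phi\}$, the integral

$$\int_{[0,1]^d}g(\xi)\,v(\chi(\xi))\,d\xi,\qquad g(\xi)=H_{\rho(x)}\big(x-\chi(\xi)\big)\,|\det\nabla\chi(\xi)| .$$

*Step 1: a partition that ignores the mesh.* Call a dyadic cube with side $\ell$ and centre $\xi_0$ *near* if $|x-\chi(\xi_0)|<(1+\sqrt d\operatorname{Lip}\chi)\ell$. Starting from $[0,1]^d$, subdivide near cubes until their side is at most $\ell_0$. Since $\chi$ is bi-Lipschitz, each level contains $O(1)$ near cubes.

Discard the near cubes of the last level. Since $|H(z)|\le C|z|^{\alpha/2-d}$, this causes an error of at most $C(\ell_0/\rho(x))^{\alpha/2}\|v\|$. That is small enough if $\ell_0$ is a sufficiently high power of $h$. There remain $O(\log n)$ cubes. On each of them $|x-\chi(\xi)|\ge\ell$, where $\ell$ is its side.

*Step 2: interpolation of the kernel.* By Lemma A.1, $|\nabla^lH_\rho(z)|\le C_*^{l+1}l!^2|z|^{-d-l}$ for all $\rho$. Hence $|\nabla^lg|\le C_l\ell^{-d-l}$ on a remaining cube. If $\chi$ is analytic, then $C_l\le C_3^{l+1}l!^2$, because Gevrey bounds are preserved by products and by composition with analytic maps [20, §1.4].

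Divide the cube into $\mu^d$ equal subcubes. On each subcube, replace $g$ by its tensor interpolant at $l$ equispaced points per direction. The one-dimensional Lebesgue constant is at most $2^l$, so the $L^1$ error over the cube is at most

$$d\,2^{dl}\,C_l\,\mu^{-l}/l! .$$

In the analytic case, take $\mu=\lceil2^{d+1}C_3l\rceil$. The error is then $O(2^{-l})$, so $l=O(\log n)$ suffices. In general, take a large fixed $l$ and $\mu=\lceil Cn^{\varepsilon/2}\rceil$.

*Step 3: exact moments.* It remains to compute $\int_B\xi^\nu v(\chi(\xi))\,d\xi$ for the subcubes $B$ and for $\nu\in\{0,\dots,l-1\}^d$. Define

$$V_\nu(\xi)=\int_0^{\xi_1}\!\!\cdots\!\int_0^{\xi_d}\zeta^\nu\,v(\chi(\zeta))\,d\zeta .$$

This function does not depend on $x$, and it is a piecewise polynomial on the same tensor grid. Integration in one variable takes one sweep through the grid, carrying along the accumulated integral. So the coefficients of all $V_\nu$ are obtained in $O(Nl^C)$ operations.

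The moment over $B$ is the alternating sum of the values of $V_\nu$ at the $2^d$ corners of $B$. Each corner is located in the grid by binary search. Thus the cost does not depend on how many thin cells $B$ meets.

The total work is $O(N\mu^dl^C\log^2n)$, which gives both operation counts. ∎

### 5.3. Proof of Theorem 2.8

Choose $M\ge k+r\alpha$ with $\Lambda2^{-M}\le(1-\Lambda q)/2$. Set $v^0=0$. Let $v^{j+1}\in S_h$ have as nodal values the approximations of $(Pv^j+Qf_h)(x_i)$ given by Lemma 5.2. Then

$$\|u-v^{j+1}\|\le\|u-\Pi_hu\|+\Lambda q\|u-v^j\|+\Lambda\|Q(f-f_h)\|+\Lambda h^M\big(\|v^j\|+\|f_h\|\big).$$

By Theorem 2.6, Lemma 5.1 and $\|v^j\|\le\|u\|+\|u-v^j\|$, it follows that

$$\|u-v^{j+1}\|\le\tfrac{1+\Lambda q}2\|u-v^j\|+Ch^k .$$

After $O(\log n)$ steps the error is at most $Ch^k\simeq N^{-k/d}$. This proves the upper bound.

For the lower bound, run the given algorithm on $f=0$. At least $N$ of the $2N$ functions (4.1) vanish at all sampled points. Let $f_*$ be their sum multiplied by $c\epsilon^k$, so that $\|f_*\|_{C^k}\le1$. The algorithm returns the same result for $f_*$ and $-f_*$. Since $\Phi\ge c$ on $B(0,1/8)$, formula (2.1) with $\rho=\delta(x_0)$ gives

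$$Gf_*(x_0)\ge c\int f_*\ge cN^{-k/d}.$$

So the error is at least $cN^{-k/d}$ for one of the two sources. ∎

## 6. Gradient flows

We finally consider

$$u_t+\mathcal Lu=g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega,\qquad u(0)=u_0. \tag{6.1}$$

Here $u_0\in C(\overline\Omega)$ vanishes on $\partial\Omega$ and $|u_0|\le1$, while $g\in C_c^\infty(\mathbb R)$ satisfies $g(1)\le0\le g(-1)$. This includes the fractional heat equation, and the fractional Allen–Cahn equation, for which $g(v)=v-v^3$ on $[-1,1]$.

Let $\mathcal S_t$ be the semigroup of the killed process. The mild solution

$$u(t)=\mathcal S_tu_0+\int_0^t\mathcal S_{t-t'}\,g(u(t'))\,dt' \tag{6.2}$$

is continuous on $[0,\infty)\times\overline\Omega$ and satisfies (6.1) in distributions. Fix $\gamma>0$ with $\gamma\ge\|g'\|$, and put $b(v)=g(v)+\gamma v$. Then $0\le b'\le2\gamma$, and $|b|\le\gamma$ on $[-1,1]$.

### 6.1. The scheme

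Let $p(t,z)$ be the heat kernel of $\mathcal L$ on $\mathbb R^d$. Fix a smooth radial $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ on $B(0,1/8)$ and $\{\zeta>0\}=B(0,1/4)$. For $t>0$ set

$$E=e^{-\vartheta t}\zeta p,\qquad W=-(\partial_t+\mathcal L)E,$$

where $\vartheta\ge1$ is so large that $W\ge0$ (Lemma A.2). The scaled kernels are

$$E_\rho(t,z)=\rho^{-d}E(t/\rho^\alpha,z/\rho),\qquad W_\rho(t,z)=\rho^{-d-\alpha}W(t/\rho^\alpha,z/\rho).$$

For $\rho\le2\delta(x)$ and $0<t'<t$, the function $E_\rho(t',x-\cdot)$ is a test function in $\Omega$. So (6.1) gives, at the point $x$,

$$\frac d{dt'}\Big[e^{-\gamma t'}E_\rho(t')*u(t-t')\Big]=-e^{-\gamma t'}\Big[W_\rho(t')*u(t-t')+E_\rho(t')*b(u(t-t'))\Big].$$

As $t'\to0$, $E_\rho(t')$ tends to the Dirac mass. Integration yields

$$u(t,x)=e^{-\gamma t}\big(E_\rho(t)*u_0\big)(x)+\int_0^te^{-\gamma t'}\Big[W_\rho(t')*u(t-t')+E_\rho(t')*b(u(t-t'))\Big](x)\,dt'. \tag{6.3}$$

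Let $\mathcal Tv$ be the right-hand side with $\rho=\rho(x)$ and with $v$ in place of $u$, and let $\mathcal Tv(0)=u_0$.

Take any time grid $0=t_0<\dots<t_n=T$. Let $\Pi$ be interpolation by piecewise linear functions in time and by the hat functions of any mesh in space. The scheme is

$$u_h=\Pi\,\mathcal Tu_h. \tag{6.4}$$

It marches in time, since the equation at $t_j$ involves only the levels $t_0,\dots,t_j$.

**Theorem 6.1.** *Let $\Omega$ be a bounded Lipschitz domain, and let $\|\cdot\|$ be the supremum over $[0,T]\times\Omega$.*

1. *There are $c,C$, independent of both meshes and of the data, such that the following holds whenever all time steps are at most $c/\gamma$. The scheme (6.4) has a unique solution, $|u_h|\le1$, and*
$$\|u-u_h\|\le Ce^{C\gamma T}\|u-\Pi u\|.$$
2. *Suppose in addition that $\Omega$ is a curved polytope and $u_0\in C^\infty(\overline\Omega)$. Use the mesh of Section 2.2 with $k=2$, and $t_j=T(j/n)^r$, where $r\sigma\ge12$ for some admissible $\sigma$. Then $\|u-u_h\|\le Ch^2$, with $C$ independent of $h$.*

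### 6.2. Proof of Theorem 6.1

(1) Since $\int W\,dz=-\frac d{dt}\int E\,dz$, we have

$$e^{-\gamma t}\int E_\rho(t)\,dz+\int_0^te^{-\gamma t'}\int\big(W_\rho+\gamma E_\rho\big)(t')\,dz\,dt'=1 .$$

The kernels are nonnegative, so $\mathcal T$ and $\Pi\mathcal T$ map the set $\{|v|\le1\}$ into itself.

The function $\int_0^\infty W\,dt$ is a probability density, and by Lemma A.2 it is at least $c|z|^{-d-\alpha}$ for $|z|\ge1$. As in Lemma 2.1, the $W$-term of $\mathcal T$ has norm at most some $q_1<1$.

Let $\|v\|_\nu=\|e^{-\nu t}v\|$ with $\nu=4\gamma/(1-q_1)$. Since $\int E_\rho\,dz\le1$, the Lipschitz constant of $\mathcal T$ in this norm is at most

$$q_1+2\gamma/\nu=(1+q_1)/2 .$$

The norm of $\Pi$ is at most $e^{\nu\Delta t}$, where $\Delta t$ is the largest step. For $\Delta t\le c/\gamma$, the map $\Pi\mathcal T$ is therefore a contraction with constant $(3+q_1)/4$. This gives existence, uniqueness and $|u_h|\le1$. In the same way $|u|\le1$. The error bound follows from

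$$u-u_h=(u-\Pi u)+(\Pi\mathcal Tu-\Pi\mathcal Tu_h).$$

(2) Constants may now depend on $u_0$, $g$ and $T$.

*Step 1: Hölder continuity.* The potential $\psi=G(\delta^{\sigma-\alpha})\simeq\delta^\sigma$ satisfies $\mathcal S_t\psi\le\psi$. Since $|u_0|\le C\psi$ and $G1\le C\psi$, formula (6.2) gives $|u|\le C\delta^\sigma$.

By (A.2), translating $E$ or $W$ in space by $z_0$ changes it by at most $C|z_0|^{\alpha/2}$ in $L^1(dt\,dz)$. For $|x-x'|\le\delta(x)/2$, apply (6.3) at both points with $\rho=\delta(x)$. This gives

$$|u(t,x)-u(t,x')|\le C\big(|x-x'|/\delta(x)\big)^{\alpha/2}.$$

Let $|x-x'|\le1$. We use this bound if $\delta(x)\ge2|x-x'|^{1/2}$, and $|u|\le C\delta^\sigma$ otherwise. Hence

$$|u(t,x)-u(t,x')|\le C|x-x'|^{\sigma/2}. \tag{6.5}$$

Next, $\mathcal S_tu_0(x)=\mathbb E_xu_0(X_{t\wedge t_\Omega})$, and the zero extension of $u_0$ belongs to $C^{\alpha/2}(\mathbb R^d)$. By scaling, $\mathbb E_x\sup_{t'\le t}|X_{t'}-x|^{\alpha/2}=Ct^{1/2}$. Thus (6.2) gives

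$$|u(t,x)-u_0(x)|\le Ct^{1/2}. \tag{6.6}$$

*Step 2: smoothness along the mappings.* Let $u_s(t,x)$ be either $u(t,y_{a,s}(x))$ or $u(e^st,x)$. Apply (6.3) at the displaced point with the fixed radius $\rho=\rho(x)$, and change variables as in (3.8). We obtain

$$u_s=R_s+\mathcal W_su_s+\mathcal E_s\,b(u_s). \tag{6.7}$$

Here $R_s$ is the first term of (6.3) at the displaced point. For $H=W$ and $H=E$, the operators $\mathcal W_s$ and $\mathcal E_s$ have the kernels

$$e^{-\gamma t'}H_\rho\big(t',y_s(x)-y_s(x')\big)J_s(x')\qquad\text{or}\qquad e^{s}e^{-\gamma e^st'}H_\rho(e^st',x-x'),$$

according to the choice of $u_s$.

By Lemma 3.1 and (A.2), every $s$-derivative of these kernels is bounded in $L^1(dt'\,dx')$, uniformly in $x$. So $\mathcal W_s$ and $\mathcal E_s$ are smooth in $s$ in the operator norm on bounded functions. The function $R_s$ is smooth in $s$ in the supremum norm. For the spatial mapping this follows from $u_0\in C^\infty(\overline\Omega)$, and for the temporal one from the last bound of Lemma A.2.

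For small $s$, the right-hand side of (6.7) is thus a uniform contraction in $\|\cdot\|_\nu$ that is smooth in $s$ and in its argument. Its unique fixed point $u_s$ is therefore $C^\infty$ in $s$, in the supremum norm.

*Step 3: interpolation.* Let $v(s)=u_s(t,x)-u(t,x)$. By Step 2, $\|v\|_{C^3}\le C$ on a fixed interval around $0$. By (3.4), (6.5) and (6.6), we have $\|v\|\le C\lambda_a(x)^{\sigma/2}$ for the spatial mapping and $\|v\|\le Ct^{1/2}$ for the temporal one. The inequality $\|v\|_{C^2}\le C\|v\|^{1/3}\|v\|_{C^3}^{2/3}$ gives

$$|D_a^lu|\le C\lambda_a^{\sigma/6},\qquad |(t\partial_t)^lu|\le Ct^{\sigma/6},\qquad l=1,2 .$$

Hence (3.1) holds in each of the variables $\xi_1,\dots,\xi_d,t/T$, with $\kappa'=2$ and with $\sigma/6$ in place of $\sigma$. By (3.2)–(3.3), $\|u-\Pi u\|\le Ch^2$. Part (1) completes the proof. ∎

## Appendix A. Bounds for the kernels

**Lemma A.1.** *There is $C_*$ such that, for all $l\ge0$ and $z\ne0$,*

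$$|\nabla^lK(z)|\le C_*^{l+1}\,l!^2\,(1+|z|)^{-d-\alpha-l},\qquad |\nabla^l\Phi(z)|\le C_*^{l+1}\,l!^2\,|z|^{\alpha/2-d-l}.$$

*Proof.* Put $\upsilon=\log|z|$, and write $K^0=|z|^{-d}k_1(\upsilon)$ and $\Phi^0=|z|^{\alpha-d}k_2(\upsilon)$. Then $K=|z|^{-d}\bar k_1(\upsilon)$ and $\Phi=|z|^{\alpha-d}\bar k_2(\upsilon)$, where

$$\bar k_i(\upsilon)=\int k_i(\upsilon+\theta)\,\omega(\theta)\,d\theta .$$

All derivatives can be placed on $\omega$, which satisfies $\|\omega^{(l)}\|\le C^{l+1}l!^2$. Therefore

$$|\bar k_i^{(l)}(\upsilon)|\le C^{l+1}\,l!^2\int_{\upsilon+1}^{\upsilon+2}k_i .$$

For $i=1$, the integral vanishes if $\upsilon\le-2$ and is at most $Ce^{-\alpha\upsilon}$ otherwise. For $i=2$, it is at most $Ce^{-\alpha\upsilon/2}$, as we see by using $(1+t)^{-d/2}\le t^{-\alpha/4}$ in the formula for $\Phi^0$.

After rescaling a ball $B(z_0,|z_0|/2)$ to unit size, $\log|z|-\log|z_0|$ and the powers of $|z|/|z_0|$ are analytic with uniform bounds. The result follows from the stability of Gevrey bounds under products and analytic composition [20, §1.4]. ∎

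For the heat kernel we use the classical estimates

$$p(t,z)\simeq t\,\big(t^{1/\alpha}+|z|\big)^{-d-\alpha},\qquad |(t\partial_t)^j\nabla^lp|\le C_{j,l}\,|z|^{-l}\,p. \tag{A.1}$$

The second follows from the first by scaling and by iterating the identity $\nabla p^{(d)}=-2\pi z\,p^{(d+2)}$ between the radial kernels in dimensions $d$ and $d+2$; see [6].

**Lemma A.2.** *If $\vartheta$ is large, then $W\ge0$, and $\int_0^\infty W\,dt\ge c|z|^{-d-\alpha}$ for $|z|\ge1$. For $H\in\{E,W\}$ and all $j,l\ge0$,*

$$\int_0^\infty\big|(t\partial_t)^j\nabla^lH(t,z)\big|\,dt\le C_{j,l}\,|z|^{-d-l}\min\{|z|^{\alpha/2},|z|^{-\alpha}\}. \tag{A.2}$$

*Moreover, $\sup_{t>0}\int|(t\partial_t)^jE(t,z)|\,dz\le C_j$.*

*Proof.* We have

$$W=e^{-\vartheta t}\big(\vartheta\zeta p+\mathcal Cp\big),\qquad \mathcal Cv=\zeta\mathcal Lv-\mathcal L(\zeta v).$$

Let $p_*(t)\le C$ be the value of $p(t,\cdot)$ on the unit sphere. Split $p=p_1+p_2$ with $p_1=\zeta(4z)p$. Since $\zeta=1$ near the support of $p_1$,

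$$\mathcal Cp_1(z)=(1-\zeta(z))\,C_{d,\alpha}\int\frac{p_1(t,z')}{|z-z'|^{d+\alpha}}\,dz'\ge c\,p_*\,(1-\zeta(z))\,(1+|z|)^{-d-\alpha}. \tag{A.3}$$

By (A.1), all spatial derivatives of $(t\partial_t)^jp_2$ are bounded by constant multiples of $p_*$. The same is then true of $(t\partial_t)^j\mathcal Cp_2$. For $|z|\ge1/4$,

$$\mathcal Cp_2(z)=C_{d,\alpha}\int\frac{(\zeta p_2)(t,z')}{|z-z'|^{d+\alpha}}\,dz'\ge0. \tag{A.4}$$

The gradient bound now gives $\mathcal Cp_2\ge-Cp_*(\frac14-|z|)_+$ everywhere. With (A.3), there is $\epsilon>0$, independent of $t$, such that $\mathcal Cp\ge0$ for $|z|\ge\frac14-\epsilon$. On the remaining ball, $\mathcal Cp\ge-Cp_*$ and $\zeta p\ge cp_*$. Hence $W\ge0$ for large $\vartheta$. The lower bound for $|z|\ge1$ follows from (A.3) and (A.4).

The same formulas show that

$$|(t\partial_t)^j\nabla^l\,\mathcal Cp|\le C_{j,l}(1+|z|)^{-d-\alpha-l},$$

uniformly in $t$. For $E$, which vanishes when $|z|\ge1/4$, (A.1) gives

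$$|(t\partial_t)^j\nabla^lE|\le C_{j,l}\,e^{-t/2}|z|^{-l}p,\qquad p\le Ct^{-1/2}|z|^{\alpha/2-d}.$$

Integration in $t$ proves (A.2). Integration in $z$, with $\int p\,dz=1$, proves the last bound. ∎
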